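\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,lmodern}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pos}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[The range of the Davenport--Erd\H{o}s theorem]{The exact range of the Davenport--Erd\H{o}s theorem on uniform distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $z_1<z_2<\cdots$ tend to infinity with $z_{j+1}/z_j\to1$, and let $Z(x)$ count the terms up to $x$. Davenport and Erd\H{o}s proved in 1963 that, for almost all $\alpha>0$, the multiples of $\alpha$ are uniformly distributed relative to $(z_j)$, provided that $Z(x)\ll x^{2-\delta}$. Schmidt showed in 1969 that some restriction is needed. We determine the growth conditions that suffice: the theorem holds whenever
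\[
Z(x)\leq\exp\bigl(x^{o(1)}\bigr),
\]
and no weaker bound will do. The positive half uses the recently obtained zero-free half-plane for the Riemann zeta function. Classical estimates alone give the range $Z(x)\ll\exp((\log x)^{3/2-\eps})$. For polynomially growing $Z$ and bounded gaps we also identify the optimal exponent in the discrepancy. Square-root cancellation turns out to be equivalent to the Lindel\"of hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{subdivision} we mean a sequence $0=z_0<z_1<\cdots$ of real numbers with $z_j\to\infty$ and $z_{j+1}/z_j\to1$. For $v$ in the \emph{cell} $[z_j,z_{j+1})$ put
\[
\ell(v)=z_{j+1}-z_j,\qquad \pos{v}=\frac{v-z_j}{z_{j+1}-z_j},
\]
so that $\ell(v)=o(v)$. Let $Z(x)=\#\{j\geq0: z_j\leq x\}$. Following LeVeque~\cite{LeVeque}, one calls the multiples of $\alpha>0$ \emph{uniformly distributed modulo the subdivision} if the discrepancy
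\[
D_N(\alpha)=\sup_{J}\Bigl|\frac1N\#\{n\leq N:\pos{n\alpha}\in J\}-|J|\Bigr|
\]
tends to zero. Here $J$ runs over the subintervals of $[0,1)$, and $|J|$ is the Lebesgue measure of $J$. The choice $z_j=j$ gives uniform distribution modulo one.

There is a parallel counting problem. An \emph{interval set} is a union $S\subset(0,\infty)$ of disjoint open intervals such that, for every $x$, only finitely many of them meet $(0,x]$. We denote their number by $Z(x)$ as well, and write
\[
I(x)=|S\cap(0,x]|,\qquad F_N(\alpha)=\#\{n\leq N:n\alpha\in S\}.
\]
The subject of this article is the following theorem from~\cite{DE}.

\begin{thm}[Davenport--Erd\H{o}s]\label{thm:DE}
Suppose that $Z(x)\ll x^{2-\delta}$ for some $\delta>0$. Then, for almost all $\alpha>0$, one has $D_N(\alpha)\to0$ in the case of a subdivision, and
\begin{equation}\label{eq:count}
F_N(\alpha)\sim\alpha^{-1}I(N\alpha)
\end{equation}
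in the case of an interval set with $I(x)\gg x$.
\end{thm}

Hypotheses such as $I(x)\gg x$ refer to large $x$. In statements about almost all $\alpha$, implied constants may depend on $\alpha$, on the subdivision or set, and on all fixed parameters. We write $s=\sigma+it$, reserve the letter $p$ for primes, and let $\|u\|$ be the distance from $u$ to $\ZZ$.

\medskip

Theorem~\ref{thm:DE} is notable for assuming nothing about the arrangement of the cells. The earlier results of LeVeque~\cite{LeVeque} and of Davenport and LeVeque~\cite{DL} require the gaps $z_{j+1}-z_j$ to be monotone. Davenport and Erd\H{o}s asked whether the bound on $Z$ could be removed too; see also~\cite{Erdos} and \cite[Problem~492]{Bloom}. Schmidt~\cite{Schmidt} answered this in the negative by constructing a subdivision for which uniform distribution fails almost everywhere.

This leaves the problem of locating the boundary between the theorem and the counterexample. We know of no improvement of the exponent $2$ for general subdivisions, so that even the case $Z(x)\ll x^3$ appears to have been open.

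\section{Main results}

For a non-decreasing function $X\geq0$ define
\[
\kappa(X)=\limsup_{x\to\infty}\frac{\log\log(3+X(x))}{\log x}\in[0,\infty].
\]
Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$. The quasi-Riemann hypothesis, proved by OpenAI~\cite{OAI}, gives
\begin{equation}\label{eq:QRH}
\Theta\leq 7/8.
\end{equation}
Our first result solves the problem described above.

\begin{thm}\label{thm:main}
Let $X$ be non-decreasing with $X(x)\geq x$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\kappa(X)=0$, that is, $X(x)\leq\exp(x^{o(1)})$.
\item[(b)] For every subdivision with $Z(x)\ll X(x)$, one has $D_N(\alpha)\to0$ for almost all $\alpha>0$.
\item[(c)] For every interval set with $Z(x)\ll X(x)$ and $I(x)\gg x$, relation~\eqref{eq:count} holds for almost all $\alpha>0$.
\end{enumerate}
\end{thm}

Since \cite{OAI} is a recent preprint, we state exactly what depends on it. It is used in deducing (b) and (c) from (a), and for the numerical values that we attribute to~\eqref{eq:QRH}. That deduction needs only $\Theta<1$, of which further proofs are given in~\cite{OAI2,Ji}. The remaining implications, and Theorems~\ref{thm:dickman}--\ref{thm:poly} below, rest on published results alone.

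Theorem~\ref{thm:main} comes from a two-sided estimate for the extent to which uniform distribution can fail. Let $\Psi(x,y)$ count the integers $n\leq x$ that are \emph{$y$-smooth}, meaning that they have no prime factor above $y$. Dickman's function $\rho$ is positive, continuous and non-increasing. It equals $1$ on $[0,1]$, tends to $\rho(\infty)=0$, and satisfies $\Psi(x,x^{1/u})\sim\rho(u)x$ for fixed $u>0$; see \cite[Chapter~III.5]{Tenenbaum}.

\begin{thm}\label{thm:dickman}
\textup{(i)} Suppose that $\kappa=\kappa(Z)<1-\Theta$. For a subdivision,
\[
\limsup_{N\to\infty}D_N(\alpha)\leq\rho\Bigl(\frac{1-\Theta}{\kappa}\Bigr)\qquad\text{for almost all }\alpha>0.
\]
For an interval set the same holds with $|F_N(\alpha)-\alpha^{-1}I(N\alpha)|/N$ in place of $D_N(\alpha)$.

\textup{(ii)} Let $X$ be non-decreasing with $X(x)\geq x$ and $\kappa=\kappa(X)>0$. There is a subdivision with $Z(x)\ll X(x)$ such that
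\[
\limsup_{N\to\infty}D_N(\alpha)\geq\rho\Bigl(\frac1\kappa\Bigr)\qquad\text{for every }\alpha>0.
\]
There is also an interval set with $Z(x)\ll X(x)$ and $I(x)\gg x$ for which \eqref{eq:count} fails for almost all $\alpha>0$.
\end{thm}

By~\eqref{eq:QRH}, the worst limiting discrepancy at level $\kappa$ thus lies between $\rho(1/\kappa)$ and $\rho(1/(8\kappa))$. Without~\eqref{eq:QRH} we can still go well beyond polynomial growth.

\begin{thm}\label{thm:VK}
Suppose that
\[
\log(2+Z(x))=o\bigl((\log x)^{3/2}(\log\log x)^{-1/2}\bigr),
\]
and fix $B>0$. For almost all $\alpha>0$ one has, for a subdivision and for an interval set respectively,
\[
ND_N(\alpha)\ll \frac{N}{(\log N)^{B}}+\ell(N\alpha),\qquad
F_N(\alpha)=\frac{I(N\alpha)}{\alpha}+O\Bigl(\frac{N}{(\log N)^{B}}\Bigr).
\]
\end{thm}

When $Z$ grows polynomially, the best exponent is a constant attached to $\zeta$. Put
\[
\sigma_*=\inf\{\sigma\geq\tfrac12:\ \zeta(\sigma+it)\ll_\eps t^{\eps}\text{ for }t\geq1\text{ and every }\eps>0\}.
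\]
One has $\sigma_*\leq\Theta$ (see Section~\ref{sec:prelim}), and the Lindel\"of hypothesis is the assertion $\sigma_*=1/2$.

\begin{thm}\label{thm:poly}
\textup{(i)} Suppose that $Z(x)\ll x^K$ for some $K$, and fix $\eps>0$. For almost all $\alpha>0$ one has, for a subdivision and for an interval set respectively,
\begin{gather*}
ND_N(\alpha)\ll N^{\sigma_*+\eps}+\ell(N\alpha),\\
F_N(\alpha)=\alpha^{-1}I(N\alpha)+O\bigl(N^{\sigma_*-1/2+\eps}(1+I(N\alpha))^{1/2}\bigr).
\end{gather*}

\textup{(ii)} For each $\vartheta<\sigma_*$ there is a subdivision with $\ell\leq1$ and $Z(x)\ll x^K$ for some $K$, such that $\limsup_{N\to\infty}N^{1-\vartheta}D_N(\alpha)=\infty$ for every $\alpha>0$.
\end{thm}

So, for subdivisions with bounded cells and polynomial growth, \eqref{eq:QRH} gives $D_N(\alpha)\ll N^{-1/8+\eps}$ almost everywhere, whatever the degree $K$. The bound $N^{-1/2+\eps}$ holds for all such subdivisions if and only if the Lindel\"of hypothesis is true. For polynomial growth, \eqref{eq:QRH} also allows the condition $I(x)\gg x$ in Theorem~\ref{thm:DE} to be relaxed to $I(x)\gg x^{3/4+\eps}$.

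\section{Why the zeta function decides the question}

The error in counting multiples of $\alpha$ in a finite union of intervals is a sum of dilated saw-tooth functions of $1/\alpha$. For integer dilations, such sums are controlled by the maximal inequality of Lewko and Radziwi\l\l~\cite{LR}, which rests on a random model for $\zeta$. Technau and Zafeiropoulos~\cite{TZ} combined that inequality with the Borel--Cantelli lemma to treat Beatty sets. Our dilations are arbitrary real numbers, and may be exponentially close together. We therefore use the Mellin transform, as in the Nyman--Beurling approach to the Riemann hypothesis~\cite{Beurling}. The counting error then corresponds to multiplication by $\zeta(s)$ itself.

The number of intervals enters only through the height up to which $\zeta$ must be controlled. Roughly speaking, one needs cancellation in $\sum_{n\leq N}n^{it}$ for $t$ up to $Z(N)$. The range $t\leq N^{2-\delta}$ of Theorem~\ref{thm:DE} is the one reached by the second derivative test.

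For much larger $t$, Dirichlet's approximation theorem can make $p^{it}$ close to $1$ for all $p$ up to $(\log t)^{1-o(1)}$, and the smooth numbers then produce no cancellation. This classical device (see \cite[Chapter~VIII]{Titchmarsh}, and compare~\cite{Schmidt}) gives our counterexamples. In the other direction, a zero-free half-plane shows that smooth numbers are the only obstruction. For character sums under the generalised Riemann hypothesis, this principle is due to Montgomery and Vaughan~\cite{MV} and Granville and Soundararajan~\cite{GSchar}. Yang~\cite{Yang} gave the version for zeta sums.

A bound for zeta sums is not enough by itself. When $\kappa(Z)=0$ the saving may tend to zero arbitrarily slowly, so it need not be summable over dyadic scales. We therefore bound the contribution of the smooth multiples pointwise, and use mean squares only for the other multiples, where a power is saved.

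\section{Proofs}

\subsection{Preliminaries}\label{sec:prelim}

For a bounded set $E\subset(0,\infty)$ that is a finite union of intervals, put
\[
R_E(\alpha)=\#\{n\in\NN:n\alpha\in E\}-|E|/\alpha.
\]
This is additive over disjoint unions. If $E_1\subset E\subset E_2$, then
\begin{equation}\label{eq:sandwich}
|R_E(\alpha)|\leq\max\{|R_{E_1}(\alpha)|,|R_{E_2}(\alpha)|\}+|E_2\setminus E_1|/\alpha.
\end{equation}
Write $\widetilde H(s)=\int_0^\infty H(\alpha)\alpha^{s-1}\,d\alpha$ for the Mellin transform.

\begin{lem}\label{lem:mellin}
For $0<\sigma<1$ the integral defining $\widetilde R_E(s)$ converges absolutely, and $\widetilde R_E(s)=\zeta(s)\widetilde\one_E(s)$.
\end{lem}

\begin{proof}
Changing $E$ at finitely many points changes $R_E$ on a countable set. By linearity we may therefore take $E=(0,z]$. Then $R_E(\alpha)=\lfloor z/\alpha\rfloor-z/\alpha$ has modulus at most $\min(1,z/\alpha)$, and $\widetilde\one_E(s)=z^s/s$. The substitution $u=z/\alpha$ reduces the claim to the formula
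\[
\zeta(s)=s\int_0^\infty(\lfloor u\rfloor-u)u^{-s-1}\,du\qquad(0<\sigma<1)
\]
from \cite[\S2.1]{Titchmarsh}.
\end{proof}

\begin{lem}\label{lem:L2}
Let $\frac12\leq\sigma<1$, $x\geq2$, $V\geq1$ and $T=(xV)^{12}$. Let $E\subset(0,x]$ be a union of at most $V$ intervals. Suppose that $\widetilde H(s)$ converges absolutely on the line $\operatorname{Re}s=\sigma$ and equals $m(s)\widetilde\one_E(s)$ there, where
\[
|m(s)|\leq M\quad(|t|\leq T),\qquad |m(s)|\leq C|t|^{1/3}\quad(|t|>T).
\]
Then, for $0<a\leq1$,
\[
\int_a^\infty|H(\alpha)|^2\,d\alpha\ll_{a,C}M^2x^{2\sigma-1}|E|+x^{-2}.
\]
\end{lem}

\begin{proof}
We have $\alpha^{2\sigma-1}\geq a$ for $\alpha\geq a$. Plancherel's theorem therefore gives
\[
a\int_a^\infty|H(\alpha)|^2\,d\alpha\leq\int_0^\infty|H(\alpha)|^2\alpha^{2\sigma-1}\,d\alpha
=\frac1{2\pi}\int_\RR|m(s)\widetilde\one_E(s)|^2\,dt.
\]
By Plancherel's theorem again, the range $|t|\leq T$ contributes at most
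\[
M^2\int_Ev^{2\sigma-1}\,dv\leq M^2x^{2\sigma-1}|E|.
\]
Integrating over each component of $E$ gives $|\widetilde\one_E(s)|\leq2Vx/|t|$. Hence the range $|t|>T$ contributes $\ll_C(Vx)^2T^{-1/3}\leq x^{-2}$.
\end{proof}

The condition for $|t|>T$ will always follow from the convexity estimate, in the weak form
\begin{equation}\label{eq:convexity}
\zeta(\sigma+it)\ll|t|^{1/3}\qquad(\tfrac12\leq\sigma\leq1,\ |t|\geq1).
\end{equation}
The zeros of $\zeta$ enter only through the next lemma, which is a special case of \cite[Lemma~2.1]{GS}.

\begin{lem}[Granville--Soundararajan]\label{lem:GS}
Let $y\geq2$, $|t|\geq y+3$ and $\Theta+2/\log y\leq\sigma\leq1$. With $\Lambda$ denoting von Mangoldt's function,
\[
\log\zeta(s)=\sum_{2\leq n\leq y}\frac{\Lambda(n)}{n^s\log n}+O\bigl(y^{\Theta-\sigma}(\log y)^2\log|t|\bigr).
\]
\end{lem}

For fixed $\sigma\in(\Theta,1)$, the choice $y=(\log t)^{1/(1-\Theta)}$ gives $\log\zeta(s)\ll y^{1-\sigma}(\log y)^2=o(\log t)$. This is the classical inequality $\sigma_*\leq\Theta$ quoted above.

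\subsection{Proof of Theorem \ref{thm:dickman}(i)}

The following lemma is the main step.

\begin{lem}\label{lem:key}
Fix $0<c<1$ and $0<\lambda<c(1-\Theta)$. There is an $\eta=\eta(c,\lambda)>0$ with the following property. If $x$ is large, $0<a\leq1$, and $E\subset(0,x]$ is a union of at most $\exp(x^\lambda)$ intervals, then
\begin{equation}\label{eq:key}
|R_E(\alpha)|\leq\Psi(x/\alpha,x^c)+x^{1-\eta}
\end{equation}
for all $\alpha\geq a$ outside a set of measure $O_{a,c,\lambda}(x^{-\eta})$.
\end{lem}

\begin{proof}
Put
\[
y=x^c,\qquad h=x^{-(1+c)/2},\qquad V=\exp(x^\lambda),\qquad T=(xV)^{12}.
\]
Let $W(\alpha)$ be the number of $y$-smooth $n$ with $n\alpha\in E$, and let $U=R_E-W$. Termwise integration gives, with absolute convergence for $\sigma>0$,
\[
\widetilde W(s)=\zeta(s;y)\widetilde\one_E(s),\qquad\text{where }\zeta(s;y)=\prod_{p\leq y}(1-p^{-s})^{-1}.
\]
For a function $H$ define the local average $H^*(\alpha)=h^{-1}\int_0^hH(\alpha e^w)\,dw$. This operation preserves absolute convergence of the Mellin transform, and multiplies the transform by $\phi(s)=h^{-1}\int_0^he^{-ws}\,dw$. For $\sigma>0$ we have
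\begin{equation}\label{eq:phi}
|\phi(s)|\leq\min\Bigl(1,\frac2{h|s|}\Bigr),\qquad|1-\phi(s)|\leq h|s|.
\end{equation}
We treat separately the three terms in the identity
\begin{equation}\label{eq:split}
R_E=(W-W^*)+R_E^*+(U-U^*).
\end{equation}

\emph{The first term.} Both $W(\alpha)$ and $W^*(\alpha)$ lie between $0$ and $\Psi(x/\alpha,y)$. Thus
\begin{equation}\label{eq:first}
|W(\alpha)-W^*(\alpha)|\leq\Psi(x/\alpha,y)\qquad\text{for every }\alpha>0.
\end{equation}

\emph{The second term.} We work on the line $\sigma=1/2$. By Lemma~\ref{lem:mellin} the multiplier is $\zeta(s)\phi(s)$. By \eqref{eq:convexity} and~\eqref{eq:phi} it is $\ll h^{-1/3}\leq x^{1/3}$ on the whole line. Lemma~\ref{lem:L2} gives
\begin{equation}\label{eq:second}
\int_a^\infty|R_E^*|^2\,d\alpha\ll x^{5/3}.
\end{equation}

\emph{The third term.} We work on the line $\sigma=1-1/\log x$, with the multiplier
\[
m(s)=(\zeta(s)-\zeta(s;y))(1-\phi(s)).
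\]
For $p\leq y$ we have $p^{-\sigma}=p^{-1}(1+O(\log p/\log x))$. Mertens' estimates therefore give $\zeta(s;y)\ll\log x$ for all $t$. Together with~\eqref{eq:convexity}, this shows that $m(s)\ll|t|^{1/3}$ for $|t|>T$.

Suppose that $|t|\leq y+3$. Since $|s-1|\geq1/\log x$ and $x^{1-\sigma}=e$,
\[
\zeta(s)=\sum_{n\leq x}n^{-s}+\frac{x^{1-s}}{s-1}+O(|s|x^{-\sigma})\ll\log x.
\]
So \eqref{eq:phi} gives $m(s)\ll hy\log x=x^{-(1-c)/2}\log x$.

Suppose next that $y+3<|t|\leq T$, so that $\log|t|\ll x^\lambda$. Lemma~\ref{lem:GS} applies for large $x$, because our assumptions force $\Theta<1$. The sum in that lemma differs from $\log\zeta(s;y)$ by at most
\[
\sum_{p\leq y}\ \sum_{k:\,p^k>y}p^{-k\sigma}\ll\sum_{p\leq\sqrt y}y^{-\sigma}+\sum_{p>\sqrt y}p^{-2\sigma}\ll y^{1/2-\sigma}.
\]
Put $\gamma=c(1-\Theta)-\lambda>0$. As $\Theta\geq1/2$ and $y^{1-\sigma}\leq e$, we obtain
\[
\zeta(s)=\zeta(s;y)\exp\bigl(O(x^{-\gamma}(\log x)^2)\bigr),
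\]
and hence $m(s)\ll x^{-\gamma}(\log x)^3$. Lemma~\ref{lem:L2} now gives
\begin{equation}\label{eq:third}
\int_a^\infty|U-U^*|^2\,d\alpha\ll x^2\bigl(x^{-(1-c)}+x^{-2\gamma}\bigr)(\log x)^6.
\end{equation}

Choose $\eta>0$ with $3\eta<\min(1/3,\,1-c,\,2\gamma)$. By \eqref{eq:second} and~\eqref{eq:third}, the function $H=R_E^*+U-U^*$ satisfies $\int_a^\infty|H|^2\,d\alpha\ll x^{2-3\eta}$. Thus $|H|\leq x^{1-\eta}$ on $[a,\infty)$ outside a set of measure $O(x^{-\eta})$. The lemma follows from \eqref{eq:split} and~\eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dickman}\textup{(i)}]
Choose $c$ with $\kappa/(1-\Theta)<c<1$, and then $\lambda$ with $\kappa<\lambda<c(1-\Theta)$. Let $S$ be the given interval set. In the case of a subdivision, let $S=\{v>0:\pos v\in J\}$ for a fixed interval $J$. In both cases $S\cap(0,x]$ is a union of at most $Z(x)\leq\exp(x^\lambda)$ intervals when $x$ is large.

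Apply Lemma~\ref{lem:key} at $x_k=k^{2/\eta}$ to $E_k=S\cap(0,x_k]$. The exceptional measures are $O(k^{-2})$, and $a$ may be taken arbitrarily small. The Borel--Cantelli lemma therefore shows that, for almost all $\alpha>0$,
\[
|R_{E_k}(\alpha)|\leq(\rho(1/c)+o(1))\,x_k/\alpha\qquad(k\to\infty).
\]
Since $x_{k+1}/x_k\to1$, inequality~\eqref{eq:sandwich} extends this to
\[
|R_{S\cap(0,N\alpha]}(\alpha)|\leq(\rho(1/c)+o(1))N\qquad(N\to\infty).
\]
Letting $c$ decrease to $\kappa/(1-\Theta)$ along a sequence proves the assertion for interval sets.

For a subdivision, $S$ occupies the proportion $|J|$ of each cell. Hence
\begin{equation}\label{eq:cell}
\bigl||S\cap(0,w]|-|J|w\bigr|\leq\ell(w)=o(w).
\end{equation}
For almost all $\alpha$, the required bound thus holds for each interval $J$ with rational endpoints. The supremum defining $D_N(\alpha)$ exceeds the maximum over the finitely many intervals with endpoints in $q^{-1}\ZZ$ by at most $2/q$. Let first $N$ and then $q$ tend to infinity.
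\end{proof}

\subsection{Proof of Theorems \ref{thm:dickman}(ii) and \ref{thm:main}}\label{sec:construction}

All our examples have the same form. Take integers $1\leq A_2<B_2<A_3<B_3<\cdots$, real numbers $\tau_k\geq2$ with $\tau_k\to\infty$, and real numbers $\theta_k$. Starting from the non-negative integers, replace those in each \emph{window} $(A_k,B_k)$ by the points
\[
\exp\bigl((j+\theta_k)/\tau_k\bigr),\qquad j\in\ZZ,
\]
that lie in this window. There are at most $1+\tau_k\log(B_k/A_k)$ such points. Consecutive points in $[A_k,B_k]$ have ratio at most $e^{1/\tau_k}$, so the result is a subdivision.

If $2A_k\leq v\leq B_k/2$, both endpoints of the cell containing $v$ are new points. Writing $u$ for the fractional part of $\tau_k\log v-\theta_k$, we then have
\begin{equation}\label{eq:window}
\pos v=\frac{e^{u/\tau_k}-1}{e^{1/\tau_k}-1}=u+O(1/\tau_k).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dickman}\textup{(ii)}]
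Let $c_k>0$ increase strictly to $\min(\kappa,1)$. Then $\rho(1/c_k)\to\rho(1/\kappa)$. The integers $A_k$ will be chosen recursively, and we put
\[
N_k=kA_k,\qquad B_k=k^2A_k,\qquad y_k=N_k^{c_k}.
\]
By Dirichlet's theorem there is a positive integer $q\leq N_k^{y_k}$ with $\|qN_k\log p\|\leq1/N_k$ for all $p\leq y_k$. Put $\tau_k=qN_k$. An integer $n\leq N_k$ has at most $2\log N_k$ prime factors, counted with multiplicity. Thus
\begin{equation}\label{eq:aligned}
\|\tau_k\log n\|\leq\frac{2\log N_k}{N_k}\qquad\text{for all $y_k$-smooth }n\leq N_k.
\end{equation}

The $k$th window contains at most $\exp(O_k(A_k^{c_k}\log A_k))$ points, whatever $\theta_k$ is. Since $c_{k+1}<\kappa$ and $X$ is non-decreasing, there are infinitely many integers $A$ with $X(A)\geq\exp(A^{c_{k+1}})$. We take for $A_k$ such an integer, lying beyond the earlier windows, and so large that
\begin{itemize}
\item the windows with index at most $k$ contain at most $X(A_k)$ points in total;
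\item $\Psi(N_k,y_k)\geq(\rho(1/c_k)-1/k)N_k$.
\end{itemize}
These choices can be made independently of the $\theta_k$. For $A_k\leq x<A_{k+1}$ we get $Z(x)\leq x+1+X(A_k)\leq3X(x)$.

Fix $\alpha>0$ and let $k\to\infty$. All but $O_\alpha(N_k/k)$ of the integers $n\leq N_k$ satisfy $2A_k\leq n\alpha\leq B_k/2$. By \eqref{eq:window} and~\eqref{eq:aligned}, at least $(\rho(1/\kappa)-o(1))N_k$ of the points $\pos{n\alpha}$ with $n\leq N_k$ lie in an arc of $\RR/\ZZ$ of length $o(1)$ centred at
\[
\xi_k(\alpha)=\tau_k\log\alpha-\theta_k\bmod1.
\]
As a subset of $[0,1)$, an arc is an interval or the complement of an interval. In either case $D_{N_k}(\alpha)\geq\rho(1/\kappa)-o(1)$. This proves the first assertion, for any choice of the $\theta_k$.

For the second assertion we randomise and apply Fubini's theorem, as is done in the optimality proof of~\cite{TZ}. Put $\delta=\rho(1/\kappa)/2$, and let the $\theta_k$ be independent and uniformly distributed in $[0,1)$. For fixed $\alpha$, the events $\xi_k(\alpha)\in[\delta/3,2\delta/3]$ are independent and have probability $\delta/3$. So infinitely many of them occur almost surely. By Fubini's theorem we can fix the $\theta_k$ so that infinitely many occur for almost every $\alpha$.

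The interval set $S=\{v>0:0<\pos v<\delta\}$ has $O(X(x))$ components meeting $(0,x]$, and $I(x)\sim\delta x$ by~\eqref{eq:cell}. For almost every $\alpha$, the arc above lies in $(0,\delta)$ for infinitely many $k$. Hence $\limsup_N F_N(\alpha)/N\geq2\delta$, whereas $\alpha^{-1}I(N\alpha)\sim\delta N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (a) holds and $Z\ll X$, then $\kappa(Z)=0$, which is less than $1-\Theta$ by~\eqref{eq:QRH}. Theorem~\ref{thm:dickman}(i) gives (b) and (c). If (a) fails, Theorem~\ref{thm:dickman}(ii) refutes both.
\end{proof}

\subsection{Proof of Theorems \ref{thm:VK} and \ref{thm:poly}}

Here we need bounds that are uniform within each dyadic scale. They come from the dissection method of Rademacher and Menshov, in the form used by G\'al and Koksma~\cite{GK}.

\begin{lem}\label{lem:maximal}
For $r\in\NN$ let $\frac12\leq\sigma_r<1$, and put
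\[
T_r=\bigl(2^r(1+Z(2^r))\bigr)^{12},\qquad M_r=1+\max_{|t|\leq T_r}|\zeta(\sigma_r+it)|.
\]
For almost all $\alpha>0$, all sufficiently large $r$ and all $N\leq2^r/\alpha$ one has, for a subdivision and for an interval set respectively,
\begin{gather}
ND_N(\alpha)\ll r^3\,2^{r\sigma_r}M_r+\ell(N\alpha),\label{eq:maxD}\\
F_N(\alpha)-\alpha^{-1}I(N\alpha)\ll r^3\,2^{r(\sigma_r-1/2)}M_r\,(1+I(N\alpha))^{1/2}.\label{eq:maxF}
\end{gather}
\end{lem}

\begin{proof}
It suffices to consider $\alpha\geq a$ for a fixed $a\in(0,1]$. Write $x=2^r$ and $\sigma=\sigma_r$. By Lemmas \ref{lem:mellin} and~\ref{lem:L2}, every union $E\subset(0,x]$ of at most $Z(x)$ intervals satisfies
\begin{equation}\label{eq:variance}
\int_a^\infty R_E^2\,d\alpha\ll M_r^2x^{2\sigma-1}|E|+x^{-2}.
\end{equation}
Let $\mathcal P_k$ be the family of intervals $(j2^i,(j+1)2^i]\subset(0,2^k]$ with integers $i,j\geq0$. Let $\mathcal J_r$ be the family of intervals $[j2^{-i},(j+1)2^{-i})\subset[0,1)$ with integers $j\geq0$ and $0\leq i\leq r$.

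For a subdivision, put $E(P,J)=\{v\in P:\pos v\in J\}$ and
\[
G_r=\sum_{P\in\mathcal P_r}\sum_{J\in\mathcal J_r}R_{E(P,J)}^2.
\]
There are fewer than $4x^2$ terms, and the measures of the sets add up to $(r+1)^2x$. Hence \eqref{eq:variance} gives $\int_a^\infty G_r\,d\alpha\ll r^2M_r^2x^{2\sigma}$. By Markov's inequality and the Borel--Cantelli lemma, for almost all $\alpha\geq a$ we have $G_r(\alpha)\leq r^4M_r^2x^{2\sigma}$ once $r$ is large.

For integers $0\leq j,j'\leq x$, the set $E=E((0,j],[0,j'/x))$ is a disjoint union of at most $r^2$ of the sets occurring in $G_r$. The Cauchy--Schwarz inequality gives $|R_E(\alpha)|\leq r^3M_rx^\sigma$. Any set $E((0,w],[0,\beta))$ with $w\leq x$ and $\beta\leq1$ lies between two such sets whose difference has measure at most $1+(x+\ell(x))/x\ll1$. Now apply \eqref{eq:sandwich} and~\eqref{eq:cell} with $w=N\alpha$. Since the intervals $[0,\beta)$ determine the discrepancy up to a factor $2$, this gives~\eqref{eq:maxD}.

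For an interval set, put $E(P)=\{v\in S\cap(0,x]:I(v)\in P\}$. This is the intersection of $S$ with an interval, and $|E(P)|\leq|P|$. Let
\[
G_r=\sum_{k=0}^r2^{-k}\sum_{P\in\mathcal P_k}R_{E(P)}^2.
\]
By~\eqref{eq:variance}, $\int_a^\infty G_r\,d\alpha\ll r^2M_r^2x^{2\sigma-1}$. As before, almost all $\alpha\geq a$ satisfy $G_r(\alpha)\leq r^4M_r^2x^{2\sigma-1}$ for large $r$. For integers $0\leq j\leq2^k\leq x$, the Cauchy--Schwarz inequality gives
\[
R_{E((0,j])}(\alpha)^2\leq(k+1)2^kG_r(\alpha).
\]
Let $w=N\alpha\leq x$. We may assume that $I(w)>0$, since otherwise $F_N(\alpha)=0$. With $j=\lceil I(w)\rceil$ we have $E((0,j-1])\subset S\cap(0,w]\subset E((0,j])$. Take the least $k$ with $2^k\geq j$ and apply~\eqref{eq:sandwich} to obtain~\eqref{eq:maxF}.
\end{proof}

In the two applications below, $r$ is determined by $2^{r-1}<N\alpha\leq2^r$.

\begin{proof}[Proof of Theorem~\ref{thm:VK}]
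We use the Vinogradov--Korobov bound in the form proved by Ford~\cite{Ford}:
\[
|\zeta(\sigma+it)|\leq76.2\,|t|^{4.45(1-\sigma)^{3/2}}(\log|t|)^{2/3}\qquad(\tfrac12\leq\sigma\leq1,\ |t|\geq3).
\]
Fix $C>0$ and take $\sigma_r=1-C(\log r)/r$ for large $r$. By assumption $\log T_r=o(r^{3/2}(\log r)^{-1/2})$, so that $(1-\sigma_r)^{3/2}\log T_r=o(\log r)$. For $|t|\leq3$ we have $\zeta(\sigma_r+it)\ll r$. Hence $M_r\ll r^2$. Apart from the term $\ell(N\alpha)$, the right-hand sides of \eqref{eq:maxD} and~\eqref{eq:maxF} are therefore $\ll2^rr^{5-C\log2}$. Take $C=(B+5)/\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}\textup{(i)}]
Suppose first that $\sigma_*<1$, and take $\sigma_r=\sigma$ for a fixed $\sigma\in(\sigma_*,1)$. The Lindel\"of function of $\zeta$ is non-increasing \cite[\S5.1]{Titchmarsh}, and $\log T_r\ll r$. Hence $M_r=2^{o(r)}$. Lemma~\ref{lem:maximal} gives the result when $\sigma$ is close enough to $\sigma_*$. If $\sigma_*=1$, use instead the choice of $\sigma_r$ from the preceding proof, for which $M_r\ll r^2$.
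\end{proof}

For the converse we need large zeta sums. For $L\in\NN$ put
\[
\Sigma(L,t)=\max_{L<L'\leq2L}\Bigl|\sum_{L\leq n<L'}n^{it}\Bigr|,
\]
where $L'$ runs over integers.

\begin{lem}\label{lem:large}
Let $\omega<\sigma_*$. There is a $K\geq3$ such that, for infinitely many $L$, one has $\Sigma(L,t)\geq L^\omega$ for some $t\in[L^2,L^K]$.
\end{lem}

\begin{proof}
Expanding the square gives
\[
\int_{L^2}^{2L^2}\Bigl|\sum_{L\leq n<2L}n^{it}\Bigr|^2dt=L^3+O(L^2\log L).
\]
This settles the case $\omega<1/2$, so let $1/2\leq\omega<\sigma_*$. For $s=\omega+it$ with $t$ large, the approximate functional equation \cite[Theorem~4.15]{Titchmarsh} gives
\[
\zeta(s)=\sum_{n\leq\sqrt{t/2\pi}}n^{-s}+\chi(s)\sum_{n\leq\sqrt{t/2\pi}}n^{s-1}+O(1),\qquad\chi(s)\ll t^{1/2-\omega}.
\]
For $L\leq\sqrt t$ we have $t^{1/2-\omega}L^{\omega-1}\leq L^{-\omega}$. Partial summation therefore yields
\[
\zeta(\omega+it)\ll1+\sum_{L=2^j\leq\sqrt t}L^{-\omega}\,\Sigma(L,t).
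\]
Suppose that the lemma is false, and fix $K\geq3$. For large $t$, each term with $L\geq t^{1/K}$ is at most $1$. The other terms contribute $O(t^{1/K})$ trivially. Thus $\zeta(\omega+it)\ll_Kt^{1/K}$ for every $K$, which contradicts $\omega<\sigma_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}\textup{(ii)}]
Choose $\omega$ with $\max(\vartheta,0)<\omega<\sigma_*$. Take pairs $(L_k,t_k)$ from Lemma~\ref{lem:large}, with $L_k$ large and rapidly increasing, and let $L_k'$ attain the maximum in $\Sigma(L_k,t_k)$. Use the construction of Section~\ref{sec:construction} with
\[
A_k=\lfloor L_k^{1/2}\rfloor,\qquad B_k=\lfloor L_k^{3/2}\rfloor,\qquad\tau_k=t_k/2\pi,\qquad\theta_k=0.
\]
The cells in the $k$th window have length $\ll B_k/\tau_k\ll L_k^{-1/2}$, so $\ell\leq1$ everywhere. This window contains $\ll A_k^{2K+1}$ points, so $Z(x)\ll x^{2K+2}$.

Fix $\alpha>0$. For large $k$ and $L_k\leq n<L_k'$, formula~\eqref{eq:window} gives $e^{2\pi i\pos{n\alpha}}=(n\alpha)^{it_k}+O(L_k^{-2})$. Hence
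\[
\Bigl|\sum_{L_k\leq n<L_k'}e^{2\pi i\pos{n\alpha}}\Bigr|\geq L_k^\omega-O(1).
\]
Koksma's inequality \cite[Chapter~2, Theorem~5.1]{KN} gives $\sum_{n\leq N}e^{2\pi i\pos{n\alpha}}\ll ND_N(\alpha)$. Therefore $ND_N(\alpha)\gg N^\omega$ for $N=L_k-1$ or for $N=L_k'-1$. As $\omega>\vartheta$, the proof is complete.
\end{proof}

\section{Comments}

Any proof of Theorem~\ref{thm:main} must contain strong information about $\zeta$. Indeed, the implication from (a) to (b) forces
\[
\sum_{n\leq N}n^{it}=o(N)\qquad\text{as }N,t\to\infty\text{ with }\log\log t=o(\log N).
\]
To see this, take a sufficiently sparse sequence of counterexamples $(N_k,t_k)$. Use the construction of Section~\ref{sec:construction} with windows $(\lfloor\sqrt{N_k}\rfloor,N_k^2)$ and $\tau_k=t_k/2\pi$. Then $\kappa(Z)=0$, while \eqref{eq:window} and Koksma's inequality give $D_{N_k}(\alpha)\gg1$ for every $\alpha>0$. Such cancellation lies far beyond the Vinogradov--Korobov range, which accounts for the difference between Theorems \ref{thm:main} and~\ref{thm:VK}.

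For small positive $\kappa$ the two bounds in Theorem~\ref{thm:dickman} do not coincide. Even the Riemann hypothesis would only bring the upper bound down to $\rho(1/(2\kappa))$. The conjectures on smooth approximations in \cite{GSchar,Yang} suggest that the lower bound is the right one.

\begin{question}
Does every subdivision with $0<\kappa(Z)<1$ satisfy
\[
\limsup_{N\to\infty}D_N(\alpha)\leq\rho(1/\kappa(Z))
\]
for almost all $\alpha>0$?
\end{question}

\end{document}
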